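\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sB}{\mathscr B}
\newcommand{\sK}{\mathscr K}
\newcommand{\sN}{\mathscr N}
\newcommand{\sS}{\mathscr S}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\newcommand{\bfc}{\mathbf c}
\newcommand{\bfe}{\mathbf e}
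\newcommand{\bfv}{\mathbf v}
\newcommand{\bfw}{\mathbf w}
\newcommand{\Peff}{P_{\mathrm{eff}}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}

\title{Wall crossing for moduli of log pairs beyond general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the wall-crossing and reduction morphisms for moduli of stable log pairs to all positive coefficients for which the log canonical divisor is pseudo-effective, independently of the path along which the coefficients decrease. We also show that the walls which occur in dimension $d$, in the big range, are exactly the log canonical thresholds in dimension $d$.
\end{abstract}

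\maketitle

\section{Introduction}

The stable pair compactification of a family of pairs $(X,\bfb D=\sum b_iD_i)$ depends on the weight vector $\bfb$. Ascher, Bejleri, Inchiostro and Patakfalvi \cite{ABIP} showed that it changes only across finitely many walls, and that lowering the weights induces morphisms between the normalized compactifications. Their theorem, and its extension to log canonical pairs by Meng and Zhuang \cite{MZ}, apply as long as $K_X+\bfb D$ is big. In this article we continue the wall crossing to the boundary of that region, where the log Kodaira dimension can be any number from $0$ to $\dim X-1$, and we determine where the walls can lie.

We begin with the normal crossings case. The general statements are in Section \ref{sec:main}.

\begin{theorem}\label{thm:snc}
Let $(X,D_1,\dots,D_n)\to B^\circ$ be a projective family of connected snc pairs over a smooth connected base, and let $P\subset(0,1)^n$ be a rational polytope. Assume that $K_{X/B^\circ}+\bfb D$ is relatively \emph{nef} for every $\bfb\in P$ and relatively ample for at least one.

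Then for each rational $\bfb\in P$ there are a normal proper Deligne--Mumford stack $\sN_\bfb$, a dominant morphism $B^\circ\to\sN_\bfb$, and a flat polarized family $\cZ_\bfb\to\sN_\bfb$ with ample CM class, whose fiber at $u\in B^\circ$ is $\Proj R(X_u,K_{X_u}+\bfb D_u)$. For ample weights, $\sN_\bfb$ is the normalized closure of the image of $B^\circ$ in the moduli stack of stable pairs. Moreover, $P$ is a finite union of relatively open rational polytopes, called cells, with the following properties.
\begin{enumerate}[(a)]
\item The family $\cZ_\bfb\to\sN_\bfb$ depends only on the cell containing $\bfb$.
\item If $c_i\le b_i$ for all $i$, or if $\bfc$ lies in the closure of the cell of $\bfb$, there is a canonical morphism
\[\rho_{\bfc,\bfb}:\sN_\bfb\to\sN_\bfc\]
which is birational on coarse spaces. These morphisms are compatible with composition. They lift to maps $\cZ_\bfb\dashrightarrow\rho_{\bfc,\bfb}^*\cZ_\bfc$ which restrict on a general fiber to the natural map of canonical models.
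\end{enumerate}
\end{theorem}

If every weight in $P$ is ample, this is \cite[Theorem 1.1]{ABIP}.

The model for such results is Hassett's theory of weighted pointed curves \cite{Has03}. Two features of that theory are absent from the higher dimensional theorems just mentioned. First, in genus zero the weights may approach the hyperplane $\sum b_i=2$, where the log canonical divisor becomes trivial and the moduli spaces map to GIT quotients of $(\bP^1)^n$. Second, the walls are known in advance. They are the hyperplanes $\sum_{i\in I}b_i=1$, beyond which a cluster of points stops being log canonical.

The difficulty with a non-big weight is that the canonical model $Z$ is the base of a log Calabi--Yau fibration. It has no preferred boundary making it a stable pair, so there is no moduli map whose image we could take. The b-semiampleness theorem \cite{BFMT} provides many auxiliary boundaries on $Z$, each giving a stable family over an open subset of the base. We show that these local moduli maps are controlled by a single line bundle, and from this we build a stack carrying the family of canonical models. The stack is characterized by two simple conditions. As a result, the morphisms between different weights can be constructed by computing degrees on curves.

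\subsection{The main theorems}\label{sec:main}

\begin{definition}\label{def:moduli}
A \emph{contraction} is a proper surjective morphism $\Phi$ with $\Phi_*\cO=\cO$. A \emph{polarized family} over a normal stack $B$ is a flat projective morphism $h:Z\to B$, with reduced connected fibers of pure dimension $\kappa$, together with an $h$-ample $\Q$-line bundle $L$. Its \emph{CM class} $\lambda(Z,L)\in\Pic(B)_\Q$ is the Deligne pairing $\langle L^{\kappa+1}\rangle$. It commutes with base change, and equals $h_*(L^{\kappa+1})$ if $B$ is a smooth variety.

If $B$ is proper, a \emph{moduli contraction} of $(Z,L)$ is a contraction $\Phi:B\to\sN$ onto a normal proper stack, together with a polarized family $(\cZ,\cL)$ over $\sN$ pulling back to $(Z,L)$, such that
\begin{enumerate}[(M1)]
\item $\lambda(\cZ,\cL)$ is ample on the coarse space of $\sN$, and
\item for every point $x$ of $\sN$, the group $\Aut(x)$ acts faithfully on $\cZ_x$.
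\end{enumerate}
\end{definition}

A moduli contraction is unique if it exists (Proposition \ref{prop:compare}).

\begin{setting}\label{setting}
Let $(X,D_1,\dots,D_n)\to\sB$ be a projective family over an integral stack. We assume that the geometric generic fiber $X_\eta$ is a normal variety of dimension $d$, that the $D_i$ are effective integral divisors, and that $(X_\eta,\bfa D)$ is lc for a rational vector $\bfa\in(0,1]^n$. For $0\le\bfb\le\bfa$, birational properties of $(X_\eta,\bfb D)$ refer to a log resolution, whose boundary is the strict transform of $\bfb D$ plus the reduced exceptional divisor. In this sense we speak of big and of pseudo-effective weights.

Let $P\subset\prod[0,a_i]$ be a rational polytope, and let $\Peff\subset P$ be the set of pseudo-effective weights. We require:
\begin{enumerate}
\item[(G)] $(X_\eta,\bfb D)$ has a good minimal model for every $\bfb\in\Peff$.
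\end{enumerate}
\end{setting}

Condition (G) is automatic if the weights in $P$ are positive and $(X_\eta,\bfa D)$ is stable, or klt and big (Theorem \ref{thm:MZ} and \cite{BCHM}). It is also automatic for $d\le3$. The preprints \cite{Ope26} announce good minimal models in every dimension, and granting them one may always take for $P$ the whole box. We do not use these preprints.

\begin{theorem}\label{thm:main}
In Setting \ref{setting}, $\Peff$ is a rational polytope. There are a decomposition of $\Peff$ into finitely many rational cells and a smooth proper stack $B$ birational to $\sB$ such that the following hold for rational $\bfb,\bfc\in\Peff$.
\begin{enumerate}
\item The canonical model $\Proj R(X_\eta,K+\bfb D)$ extends to a polarized family $(Z_\bfb,L_\bfb)$ over $B$ with deminormal fibers, and this family has a moduli contraction $\Phi_\bfb:B\to\sN_\bfb$. The resulting family $\cZ_\bfb\to\sN_\bfb$ is canonical and depends only on the cell of $\bfb$.
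\item If $\bfb$ is big, $\Phi_\bfb$ is the Stein factorization of the morphism to the stack $\sK_\bfb$ of stable pairs which classifies the canonical models.
\item If $\bfc$ is in the closure of the cell of $\bfb$, there is a unique morphism $\rho_{\bfc,\bfb}:\sN_\bfb\to\sN_\bfc$ with $\rho_{\bfc,\bfb}\circ\Phi_\bfb=\Phi_\bfc$. It lifts to a morphism $\psi:\cZ_\bfb\to\rho_{\bfc,\bfb}^*\cZ_\bfc$.
\item If $\bfc\le\bfb$, there is again a unique such morphism $\rho_{\bfc,\bfb}$, and it lifts to a dominant rational map $\cZ_\bfb\dashrightarrow\rho_{\bfc,\bfb}^*\cZ_\bfc$. It is an isomorphism if $\bfb$ is in the closure of the cell of $\bfc$.
\end{enumerate}
All of these morphisms are compatible with composition.
\end{theorem}

\begin{remark}
No stability of the generic fiber is assumed in (4). This is consistent with the path dependence found in \cite[Section 8.2]{ABIP}. There, each leg of a path starts from the preceding canonical model, on which a marked divisor may have been contracted. Here all models are computed from one generic fiber, and for big $\bfb$ the stack $\sN_\bfb$ is a finite cover of the normalized image.
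\end{remark}

The next result bounds the exceptional locus of a wall-crossing morphism. We write $N_\bfb$ for the coarse space of $\sN_\bfb$, and $\Nklt$ for the locus where an slc pair is not both normal and klt.

\begin{theorem}\label{thm:exc}
Let $\bfb$ be big, and let $\bfc$ be a weight with positive entries in the closure of its cell. Let $x\in\sN_\bfb$ classify the stable pair $(X_x,\bfb D)$.
\begin{enumerate}
\item Suppose that $\psi_x(V\cap\Nklt(X_x,\bfc D))\ne\psi_x(V)$ for each irreducible component $V$ of $X_x$, as is the case if $(X_x,\bfc D)$ is klt. Then $N_\bfb\to N_\bfc$ is an isomorphism over a neighborhood of the image of $x$.
\item If $\psi_x$ contracts no irreducible component of $X_x$, the same holds for $\sN_\bfb\to\sN_\bfc$.
\end{enumerate}
\end{theorem}

To describe the walls, consider families of pairs $(X,D_1+tD_2)$ as in Setting \ref{setting}, where $D_1$ may be zero. Call $t\in(0,1)$ a \emph{wall in dimension $d$} if there is such a family for which $(1,t)$ is big and $\sN_{(1,t+\varepsilon)}\to\sN_{(1,t-\varepsilon)}$ is not an isomorphism for $0<\varepsilon\ll1$.

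\begin{theorem}\label{thm:walls}
Fix $d\ge1$.
\begin{enumerate}
\item The walls in dimension $d$ are exactly the numbers $\lct(T,\Gamma;D)\in(0,1)$, where $(T,\Gamma)$ is a $d$-dimensional lc pair with reduced boundary and $D$ is an effective integral $\Q$-Cartier divisor. In particular, they satisfy the ascending chain condition.
\item For each $\bfw\in(0,1]^n$ there is an $\varepsilon>0$, depending only on $d$ and $\bfw$, such that for every family of dimension $d$, the morphism $\rho_{\bfc,\bfb}$ is an isomorphism whenever $\bfc\le\bfb$ are big and lie in $\prod(w_i-\varepsilon,w_i)$.
\end{enumerate}
\end{theorem}

Proposition \ref{prop:lct} gives the corresponding restriction on walls for several varying weights.

\subsection{Earlier work}

The closest results are those of \cite{ABIP} and \cite{MZ}. In particular, for big weights the moduli maps in Theorem \ref{thm:main}(2), and the wall-crossing morphisms between their images, are constructed there. In Kodaira dimension zero the CM class is the Hodge bundle, and $\sN_\bfb$ is a Baily--Borel model in the sense of Bakker--Filipazzi--Mauri--Tsimerman \cite{BFMT}. Wall crossing at the Calabi--Yau weight was developed for surface pairs, in a finer form than ours, in \cite{ABB,BL}. Moduli of Calabi--Yau fibrations over curves are studied through quasimaps and CM line bundles in \cite{HH,Hat,IZ}. The stable minimal models of \cite{KX,Bir22} correspond to big weights next to the boundary of $\Peff$, rather than to the boundary itself.

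We borrow several ideas. Lemma \ref{lem:min} is a version of the Wang--Xu theorem that stable limits minimize the CM degree \cite{WX}; see also \cite{IZ}. Proposition \ref{prop:geo} is Shokurov's geography of models \cite{SC}. The perturbation of the boundary in Section \ref{sec:exc} is a usual device in the study of variation, as in \cite{Amb05,KP}. Log canonical thresholds are familiar as walls in examples \cite{Has03,Ale15,DeV}, and the ascending chain condition for thresholds is the theorem of Hacon--McKernan--Xu \cite{HMX}.

\subsection*{Conventions}
The ground field $k$ is algebraically closed of characteristic zero. Stacks are separated Deligne--Mumford stacks of finite type over $k$, and points are closed. A \emph{curve} in a stack is a morphism from a smooth connected projective curve. Divisors and their birational transforms are denoted by the same letter, and divisors of weight zero are omitted from markings. Weights indexing a moduli stack are taken to be rational; by Theorem \ref{thm:main}(1) the notation extends to real weights.

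\section{Stable families and their CM classes}

This section recalls the facts on stable families that we need, and then compares two families with the same generic fiber. A family $(V,\Theta)\to S$ over a normal base is \emph{locally stable} if it is flat and projective with slc fibers and $K_{V/S}+\Theta$ is $\R$-Cartier. It is \emph{stable} if this divisor is also relatively ample. Both properties are preserved by base change \cite[Chapter 4]{Kol23}.

\begin{theorem}[{\cite[4.54--4.56]{Kol23}}]\label{thm:ls}
Let $f:V\to S$ be a projective morphism from a normal variety onto a smooth variety, and let $\Theta\ge0$ with $K_V+\Theta$ $\R$-Cartier. Let $\Sigma$ be the sum of the coordinate hyperplanes for a system of local coordinates at $p\in S$. The following are equivalent:
\begin{enumerate}
\item $(V,\Theta)\to S$ is locally stable over a neighborhood of $p$;
\item $f$ is flat along $V_p$ and $(V_p,\Theta_p)$ is an slc pair;
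\item $(V,\Theta+f^*\Sigma)$ is lc along $V_p$.
\end{enumerate}
Moreover, a locally stable family over a smooth variety with normal generic fiber has normal total space.
\end{theorem}

No assumption on fiber dimensions is needed in (3), since repeated adjunction shows that the coordinates pull back to a regular sequence.

\begin{theorem}\label{thm:ksba}
Stable pairs with fixed dimension, weights and volume form a proper stack \cite{Kol23}. For a stable family $(V,\Theta)\to Q$ with rational coefficients over a normal projective variety, $K_{V/Q}+\Theta$ is nef \cite{Fuj18}, \cite[Section 2.5]{PX}. If the moduli map is finite, then $\lambda(V,K_{V/Q}+\Theta)$ is ample \cite[Theorem 1.2]{PX}.
\end{theorem}

\begin{remark}\label{rem:extend}
A proper stack has a finite cover by a scheme \cite[16.6]{LMB}, and for the stack of stable pairs this scheme is projective \cite{KP}. Hence, given a stable family over a dense open subset $U$ of a projective variety $S$, we can find:
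\begin{itemize}
\item a generically finite surjection $\nu:S_1\to S$ with $S_1$ smooth and projective;
\item a normal projective variety $Q$ carrying a stable family with finite moduli map;
\item a morphism $\phi:S_1\to Q$ such that the two families have the same pullback to $\nu^{-1}(U)$.
\end{itemize}
The set $\phi(\nu^{-1}(p))$ is then finite for $p\in U$. In relative dimension zero we take $Q$ to be a point.
\end{remark}

\begin{lemma}\label{lem:min}
Let $V,V'$ be normal varieties, flat and projective over a smooth variety $S$. Let $\Theta,\Theta'$ be effective $\Q$-divisors such that $L=K_{V/S}+\Theta$ and $L'=K_{V'/S}+\Theta'$ are $\Q$-Cartier. Let $\alpha:W\to V$ and $\beta:W\to V'$ resolve a birational map over $S$, and suppose that $F=\alpha^*L-\beta^*L'$ is vertical. Assume that $(V',\Theta')\to S$ is locally stable and $L'$ is nef over $S$.
\begin{enumerate}
\item We have $F\ge0$.
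\item If $L$ and $L'$ are ample over $S$, there is an effective $R_0\sim_\Q\lambda(V,L)-\lambda(V',L')$, supported in the image of $F$, such that $(V,L)\cong(V',L')$ over $S\setminus\Supp R_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The divisor $-F$ is $\alpha$-nef, so by the negativity lemma \cite[3.39]{KM} it suffices to prove $\alpha_*F\ge0$. By flatness, a vertical prime divisor $J\subset V$ dominates a prime divisor $\Sigma\subset S$. Work near the generic point of $\Sigma$, and add the pullback of $\Sigma$ to both boundaries. This does not change $F$, which is the difference of the crepant pullbacks of the two boundaries. The coefficient of $J$ is at least $1$ in the first. It is at most $1$ in the second, since that pair is lc.

(2) Let $w:W\to S$ be the projection, let $\kappa$ be the relative dimension, and put
\[R_0=\sum_{j=0}^\kappa w_*\big((\alpha^*L)^j\cdot(\beta^*L')^{\kappa-j}\cdot F\big).\]
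Its class is $w_*((\alpha^*L)^{\kappa+1}-(\beta^*L')^{\kappa+1})$. A component $J$ of $F$ contributes zero unless $w(J)$ is a divisor. In that case it contributes a multiple of $w(J)$, given by intersection numbers of nef classes on a general fiber of $J\to w(J)$. Thus $R_0\ge0$. If $J$ is not $\beta$-exceptional, then $w(J)$ is a divisor and the term $j=0$ is positive.

So over $S\setminus\Supp R_0$ the divisor $F$ is $\beta$-exceptional. It is also effective and $\beta$-nef, so it vanishes there by the negativity lemma. Over this open set, $V$ and $V'$ are the ample models of the same divisor on $W$.
\end{proof}

\section{Input from the MMP}

Here we choose the base $B$ and the cell decomposition. We first state two results from the literature.

\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{MZ}}]\label{thm:MZ}
Real coefficients are allowed in the following statements.
\begin{enumerate}
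\item Let $(V,\Theta)$ be a projective lc pair with a good minimal model, and let $0\le\Theta'\le\Theta$ have the same support as $\Theta$. If $K_V+\Theta'$ is $\R$-Cartier and pseudo-effective, then $(V,\Theta')$ has a good minimal model.
\item A locally stable family over a normal variety has a good minimal model over the base, provided that its generic fiber is normal and has one.
\end{enumerate}
\end{theorem}

Let $g:V\to Z$ be a contraction of normal projective varieties. Let $\Delta\ge0$ be a $\Q$-divisor such that $K_V+\Delta\sim_\Q g^*A$ and $(V,\Delta)$ is lc over the generic point of $Z$. For a resolution $\pi:Z'\to Z$ and a prime divisor $J\subset Z'$, let $t_J$ be the lc threshold of the pullback of $J$, over the generic point of $J$, with respect to the crepant pullback of $(V,\Delta)$. Set
\[B_{Z'}=\sum_J(1-t_J)J,\qquad M_{Z'}=\pi^*A-K_{Z'}-B_{Z'}.\]
Since $\Delta\ge0$, we have $\pi_*B_{Z'}\ge0$.

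\begin{theorem}[{\cite[Theorem 1.5]{BFMT}}]\label{thm:cbf}
On every sufficiently high resolution $Z'$, the divisor $M_{Z'}$ is semiample and pulls back to $M_{Z''}$ on all higher resolutions $Z''$.
\end{theorem}

This is proved over $\mathbb C$, and holds over $k$ by the Lefschetz principle. From now on we work in Setting \ref{setting}.

\begin{lemma}\label{lem:model}
There are a smooth projective variety $S$ with an action of a finite group $\Pi$, and a projective morphism $f:Y\to S$ with $Y$ $\Q$-factorial, such that:
\begin{enumerate}
\item $B:=[S/\Pi]$ and $\sB$ have isomorphic dense open substacks;
\item the generic fiber of $f$ maps birationally to that of the pullback of $X$;
\item if $\Delta_{\mathbf 0}$ is the closure of the reduced exceptional divisor of this map and $\Delta_\bfb=\Delta_{\mathbf 0}+\bfb D$, then $(Y,\Delta_\bfb)$ is dlt and locally stable over $S$ for all $0\le\bfb\le\bfa$.
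\end{enumerate}
\end{lemma}

\begin{proof}
A dense open substack of $\sB$ has a finite \'etale cover by a variety \cite[6.1.1]{LMB}. Over its function field, add a general sufficiently ample $\Q$-divisor $H$ to $\bfa D$, so that the pair becomes stable. By Remark \ref{rem:extend}, after a finite field extension this pair extends to a stable family over a projective variety $S_0$. Shrinking and taking a Galois closure, we obtain a connected $\Pi$-torsor over a dense open substack of $\sB$ which dominates $S_0$. Let $S$ be a smooth projective equivariant compactification of it which maps to $S_0$.

Let $Y$ be a $\Q$-factorial dlt modification of the stable family over $S$. It is crepant, so $(Y,\Delta_\bfa+H)\to S$ is locally stable by Theorem \ref{thm:ls}. As $Y$ is $\Q$-factorial, we may decrease the boundary.
\end{proof}

We do not ask that $\Pi$ act on $Y$. Recall that a \emph{weak lc model} is a birational contraction which does not decrease discrepancies and on which the log canonical divisor is nef over the base. Any two weak lc models of a pair are crepant.

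\begin{prop}\label{prop:geo}
The set $\Peff$ is a rational polytope. It has a finite rational polyhedral decomposition such that, for each relatively open cell $\sigma$, there is a $\Q$-factorial variety $Y_\sigma$ which is a weak lc model of $(Y,\Delta_\bfb)$ over $S$ for every $\bfb\in\overline\sigma$. For these $\bfb$, the family $(Y_\sigma,\Delta_\bfb)\to S$ is locally stable and $K_{Y_\sigma}+\Delta_\bfb$ is semiample over $S$.
\end{prop}

\begin{proof}
We recall the standard argument; compare \cite{SC} and \cite[Section 5]{MZ}. Consider any polytope $P$ of dlt boundaries on a $\Q$-factorial variety $Y$, projective over a base $T$. Assume that each pseudo-effective member has a good minimal model over $T$. Then every MMP with ample scaling terminates \cite[Theorem 4.1]{Bir12}, \cite{BCHM}. We claim that finitely many $\Q$-factorial klt models include a weak lc model for each pseudo-effective member.

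We use induction on $\dim P$. By compactness, we may work near a pseudo-effective weight $\bfb_0$. Run an MMP for $\bfb_0$, and shrink $P$ so that all steps are negative for every weight. Replacing $Y$ by the output, we get a contraction $g:Y\to T'$ over $T$ with $K_Y+\Delta_{\bfb_0}\sim_{\R,T}g^*A$ and $A$ ample over $T$. For $\bfb\in P$ put $\bfb_s=(1-s)\bfb_0+s\bfb$, so that
\[K_Y+\Delta_{\bfb_s}\sim_{\R,T}s(K_Y+\Delta_\bfb)+(1-s)g^*A.\]
The degrees of $A$ on curves over points of $T$ have a positive lower bound, and extremal rays of lc pairs have length at most $2\dim Y$ \cite[Theorem 1.1]{Fuj11}. So there is an $\varepsilon>0$, independent of $\bfb$, with the following property for $0<s\le\varepsilon$. On any birational contraction of $Y$ over $T'$ on which $\Delta_\bfb$ is lc, every $(K+\Delta_{\bfb_s})$-negative extremal ray over $T$ is vertical over $T'$.

Hence an MMP for $\bfb_s$ over $T$ is an MMP for $\bfb$ over $T'$, and our assumption holds over $T'$. Conversely, a weak lc model for $\bfb$ over $T'$ is one for $\bfb_s$ over $T$. Induction applied to the facets of $P$ over $T'$ proves the claim.

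The claim applies over $S$, by (G) and Theorem \ref{thm:MZ}(2). For each of the finitely many models, the weights for which it is a weak lc model form a rational polytope \cite[Proposition 3.2]{Bir11}. These polytopes cover the convex set $\Peff$, and we take a common subdivision. Semiampleness holds because $Y_\sigma$ is crepant to a good minimal model. Local stability follows from Theorem \ref{thm:ls}(3), because discrepancies do not decrease.
\end{proof}

\section{Moduli contractions}

We give a criterion for a moduli contraction to exist, and a criterion for one to factor through another. Both use the rigidity lemma: a morphism to a scheme which is constant on the fibers of a contraction onto a scheme factors uniquely through that contraction.

\begin{prop}\label{prop:exist}
Let $(Z,L)$ be a polarized family over a normal proper integral stack $B$, with CM class $\lambda$. Suppose that $B$ is covered by the nonvanishing loci $B_s$ of sections $s$ of positive multiples of $\lambda$ with the following property: there is a proper generically finite surjection $U_1\to B_s$ from a normal variety such that $(Z,L)_{U_1}$ is pulled back from a polarized family over an affine variety. Then $(Z,L)$ has a moduli contraction.
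\end{prop}

\begin{proof}
The class $\lambda$ is semiample. Let $\pi:B\to N$ be the contraction onto its ample model, and fix finitely many of the $B_s$ which cover $B$. Each is the preimage of an affine open set $V\subset N$. The variety $V_1=\Spec H^0(U_1,\cO)$ is finite over $V$, the morphism $U_1\to V_1$ is a contraction, and $(Z,L)_{U_1}$ is pulled back from $V_1$.

Choose $m$ such that $mL$ is a relatively very ample line bundle without higher cohomology on the fibers, whose pullback over each $U_1$ comes from the family over $V_1$. Let $r$ be the rank of $h_*\cO(mL)$, let $G=\mathrm{PGL}_r$, and let $T\to B$ be the $G$-torsor of projective frames. Let $W$ be the relative spectrum over $N$ of the direct image of $\cO_T$. We will take $\sN=[W/G]$.

We study $W$ over $V$. The torsor $T_1=T\times_BU_1$ is the pullback of a torsor $W_1\to V_1$. Thus $W_1$ is an affine variety and $T_1\to W_1$ is a contraction. Since $T$ is normal and $T_1\to T$ is proper and generically finite, the characteristic polynomial of a regular function on $T_1$ has coefficients in $H^0(T,\cO)$. So $H^0(W_1,\cO)$ is integral over $H^0(T,\cO)$. By the Artin--Tate lemma, $W$ is a normal variety and $W_1\to W$ is finite and surjective.

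Now $T_1\to W$ is proper and $T_1\to T$ is surjective. Hence $T\to W$ is proper, and so is a contraction. The action of $G$ on $W_1$ is proper, and $W_1\to W$ is finite, surjective and equivariant, so the action on $W$ is proper. Therefore $\sN$ is a normal separated Deligne--Mumford stack with coarse space $W/G=N$, and $\Phi:B=[T/G]\to\sN$ is a contraction.

The frames define an equivariant morphism $T\to\mathrm{Hilb}(\bP^{r-1})$, whose pullback to $T_1$ factors through $W_1$. It therefore takes finitely many values on each fiber of $T\to W$. These fibers are connected, so it factors through $W$. This gives a flat family $\cZ$, inside a Brauer--Severi scheme $\mathcal P\to\sN$, which pulls back to $Z$.

The class $\cL_0=\frac1{rm}\omega_{\mathcal P/\sN}^{-1}|_\cZ$ pulls back to $L-h^*M$ for some $M\in\Pic(B)_\Q$. If $v>0$ is the degree of $L$ on the fibers, then
\[\Phi^*\lambda(\cZ,\cL_0)=\lambda-(\kappa+1)vM.\]
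Thus $M$ comes from $\sN$, and $L$ descends to a class $\cL$ on $\cZ$. Condition (M1) holds because $\Phi^*$ is injective on Picard groups. Finally, each fiber of $\cZ$ is reduced and connected and spans $\bP^{r-1}$. A matrix fixing it pointwise has the whole fiber in one eigenspace, and so is scalar. This proves (M2).
\end{proof}

\begin{prop}\label{prop:compare}
For $i=1,2$, let $(Z_i,L_i)$ be polarized families over $B$, with CM classes $\lambda_i$ and moduli contractions $\Phi_i:B\to\sN_i$. Let $\psi:Z_1\to Z_2$ be a surjective morphism over $B$. Assume that $\psi^*L_2$ has degree zero on every curve on which $L_1$ has degree zero.
\begin{enumerate}
\item There is a unique $\rho:\sN_1\to\sN_2$ with $\rho\circ\Phi_1=\Phi_2$, and $\psi$ descends to $\cZ_1\to\rho^*\cZ_2$.
\item If $\lambda_2-\lambda_1$ is nef and $\psi$ is injective on a dense open subset of each fiber of $Z_1\to B$, then $\rho$ is an isomorphism.
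\end{enumerate}
In particular, moduli contractions are unique.
\end{prop}

\begin{proof}
Let $B\to\sS\to\sN_1\times\sN_2$ be the Stein factorization, and let $r_i:\sS\to\sN_i$ be the projections. They are contractions. Write $\cZ_i$ also for the pullback to $\sS$.

We first descend $\psi$ to $\sS$, working \'etale locally on $\sS$. By flat base change, $Z_1\to\cZ_1$ is a contraction. A curve in one of its fibers is $L_1$-trivial, hence $\psi^*L_2$-trivial. Its image in $\cZ_2$ lies in a fiber over $\sS$, so is a point. The rigidity lemma now gives $\psi:\cZ_1\to\cZ_2$.

We claim that $r_1$ is quasi-finite. Otherwise it contracts a curve $C$ which is not contracted by $r_2$, so $\lambda_2\cdot C>0$ by (M1). After a finite cover, $C$ lifts to $B$ and $(Z_1,L_1)_C$ is a constant family. The images of its constant sections are $L_2$-trivial curves covering $(Z_2)_C$. On the other hand, $L_2$ is ample over $C$ and has positive top self-intersection on some component of $(Z_2)_C$. By Riemann--Roch it is big on that component, since only $h^0$ and $h^1$ of its large multiples can be nonzero. This is a contradiction.

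Next, let $\tau$ be an automorphism of a point $x\in\sS$ with trivial image in $\sN_1$. It acts trivially on $(\cZ_1)_x$. As $\psi_x$ is equivariant and surjective and $(\cZ_2)_x$ is reduced, it acts trivially on $(\cZ_2)_x$. By (M2) its image in $\sN_2$ is trivial, so $\tau=1$. Thus $r_1$ is representable. A finite representable contraction is an isomorphism, and we set $\rho=r_2\circ r_1^{-1}$.

For two choices $\rho,\rho'$, the stack $\mathrm{Isom}(\rho,\rho')$ is finite over $\sN_1$. Its section over $B$ therefore descends uniquely along $\Phi_1$. This proves uniqueness.

In case (2), a curve contracted by $r_2$ satisfies $0\le\lambda_1\cdot C\le\lambda_2\cdot C=0$. Hence $r_2$ is quasi-finite. An automorphism acting trivially on $(\cZ_2)_x$ acts trivially on a dense open subset of $(\cZ_1)_x$, and so on all of it. Hence $r_2$ is also representable, and so is an isomorphism.
\end{proof}

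\section{The moduli stack of a pseudo-effective weight}

In this section we construct $\sN_\bfb$. Fix a cell $\sigma$ and a rational $\bfb\in\overline\sigma$, and put
\[h:Z_\bfb=\Proj_S\bigoplus_mf_*\cO_Y\big(m(K_{Y/S}+\Delta_\bfb)\big)\longrightarrow S,\qquad L_\bfb=\tfrac1m\cO(m),\]
where $m$ runs over sufficiently divisible integers. There is a contraction $g:Y_\sigma\to Z_\bfb$ with $g^*L_\bfb\sim_\Q K_{Y_\sigma/S}+\Delta_\bfb$.

\begin{lemma}\label{lem:equiv}
The action of $\Pi$ lifts canonically to $(Z_\bfb,L_\bfb)$.
\end{lemma}

\begin{proof}
The group $\Pi$ acts on the pullback of $X$ to the generic point of $S$, and hence on its log canonical ring. We must show that it preserves the sheaf of subalgebras above. For $\gamma\in\Pi$, the generic fibers of $(Y_\sigma,\Delta_\bfb)$ and of its pullback by $\gamma$ are weak lc models of a common log resolution, so they are crepant. Lemma \ref{lem:min}(1), applied in both directions, shows that the total spaces are crepant. Thus their section algebras coincide.
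\end{proof}

We may therefore regard $(Z_\bfb,L_\bfb)$ as a family over $B$. Computations will be made over $S$.

\begin{lemma}\label{lem:aux}
For every finite set $O\subset S$ there is a $\Q$-divisor $\Theta\ge0$ on $Z_\bfb$ such that $K_{Z_\bfb/S}+\Theta\sim_\Q L_\bfb$ and $(Z_\bfb,\Theta)\to S$ is stable over a neighborhood of $O$. In particular, $(Z_\bfb,L_\bfb)$ is a polarized family with deminormal fibers, and its pullback to any smooth variety dominating $S$ is normal.
\end{lemma}

\begin{proof}
For $p\in O$, let $\Sigma_p$ be a divisor on $S$ which near $p$ is a sum of coordinate hyperplanes as in Theorem \ref{thm:ls}. Apply Theorem \ref{thm:cbf} to $g$, with $A=L_\bfb+h^*K_S$. Choose $\pi:Z'\to Z_\bfb$ so that each $B_{Z'}+\pi^*h^*\Sigma_p$ has snc support. Since $(Y_\sigma,\Delta_\bfb+g^*h^*\Sigma_p)$ is lc over a neighborhood of $p$, this divisor has coefficients at most $1$ there.

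Take a general effective $H\sim_\Q M_{Z'}$ with small coefficients, and set $\Theta=\pi_*(B_{Z'}+H)\ge0$. Then $K_{Z_\bfb}+\Theta\sim_\Q A$, and its crepant pullback is $K_{Z'}+B_{Z'}+H$. By Bertini, $(Z_\bfb,\Theta+h^*\Sigma_p)$ is lc along the fiber over each $p\in O$. All assertions now follow from Theorem \ref{thm:ls}.
\end{proof}

\begin{theorem}\label{thm:exist}
The class $L_\bfb$ is nef, and $(Z_\bfb,L_\bfb)$ has a moduli contraction $\Phi_\bfb:B\to\sN_\bfb$.
\end{theorem}

\begin{proof}
Write $\lambda_\bfb$ for the CM class. Let $O\subset S$ be a $\Pi$-orbit and choose $\Theta$ as in Lemma \ref{lem:aux}. Apply Remark \ref{rem:extend} to the resulting stable family over a neighborhood $U$ of $O$, obtaining $\nu:S_1\to S$ and $\phi:S_1\to Q$. Let $\lambda_Q$ be the ample CM class on $Q$, and let $(V',\Theta')\to S_1$ be the stable family pulled back from $Q$.

Let $V=Z_\bfb\times_SS_1$, which is normal. The complement of the smooth locus of $V\to S_1$ has codimension at least two, because all fibers are reduced and the generic fiber is normal. Pulling back $\Theta$ on this smooth locus therefore defines an effective divisor $\Theta_V$, and $L=K_{V/S_1}+\Theta_V$ is $\Q$-linearly equivalent to the pullback of $L_\bfb$.

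The two pairs agree over $\nu^{-1}(U)$. So Lemma \ref{lem:min} applies, and gives $\alpha^*L=\beta^*L'+F$, where $F\ge0$ is disjoint from the fibers over $\nu^{-1}(U)$. Since $L'$ is nef by Theorem \ref{thm:ksba}, $L_\bfb$ has nonnegative degree on every curve which meets a fiber over $O$. As $O$ is arbitrary, $L_\bfb$ is nef.

Choose an effective $A_Q\sim_\Q\lambda_Q$ avoiding the finite set $\phi(\nu^{-1}(O))$. With $R_0$ as in Lemma \ref{lem:min}(2), the divisor
\[R_1=R_0+\phi^*A_Q\sim_\Q\nu^*\lambda_\bfb\]
is effective and misses $\nu^{-1}(O)$. Off its support, $(V,L)\cong(V',L')$ is pulled back from the affine variety $Q\setminus\Supp A_Q$.

Put $R=\frac1{\deg\nu}\nu_*R_1\sim_\Q\lambda_\bfb$. Since the class of $R_1$ comes from $S$, the divisor $R_1$ is pulled back from the Stein factorization of $\nu$. Hence $\Supp R=\nu(\Supp R_1)$. Take a section defining a multiple of $R$, and let $s$ be the product of its $\Pi$-translates. This is a section of a multiple of $\lambda_\bfb$ on $B$, nonzero at the point defined by $O$. The preimage $U_1\subset S_1$ of $B_s$ misses $R_1$. So the hypothesis of Proposition \ref{prop:exist} holds.
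\end{proof}

\begin{lemma}\label{lem:big}
If $\bfb$ is big, then $(Z_\bfb,\bfb D)\to B$ is stable, and $\Phi_\bfb$ is the Stein factorization of its moduli map.
\end{lemma}

\begin{proof}
Here $g$ is birational and crepant, so $(Z_\bfb,g_*\Delta_\bfb)\to S$ is stable by Theorem \ref{thm:ls}. We check that $\Delta_{\mathbf 0}$ is contracted. Since $(X_\eta,\bfa D)$ is lc, a section of $m(K_{X_\eta}+\bfb D)$ has at most logarithmic poles along exceptional divisors. Thus allowing further poles along $\Delta_{\mathbf 0}$ produces no new sections on the generic fiber. If a component of $\Delta_{\mathbf 0}$ survived on $Z_\bfb$, ampleness would produce such sections for large $m$.

The Stein factorization of $B\to\sK_\bfb$ is finite and representable over $\sK_\bfb$. It therefore satisfies (M2), and it satisfies (M1) by Theorem \ref{thm:ksba}.
\end{proof}

\begin{remark}\label{rem:canonical}
The family $\cZ_\bfb\to\sN_\bfb$ is independent of the choices in Lemma \ref{lem:model} and of $P$. Indeed, two choices of $(S,\Pi)$ are dominated by a third, say $(S',\Pi')$. The pullbacks to $S'$ of the two weak lc models are crepant by Lemma \ref{lem:min}(1). Their ample models are the pullbacks of the two families $Z_\bfb$, since those are normal by Lemma \ref{lem:aux}. The birational morphism $[S'/\Pi']\to B$ is a contraction. So the two stacks are moduli contractions of the same family over $[S'/\Pi']$.
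\end{remark}

\section{Wall-crossing and reduction morphisms}

We now let the weight vary and complete the proof of Theorem \ref{thm:main}.

\begin{prop}\label{prop:face}
Let $\bfb\in\sigma$ and $\bfc\in\overline\sigma$. There is a natural contraction $\psi:Z_\bfb\to Z_\bfc$, and it satisfies the hypothesis of Proposition \ref{prop:compare}(1).
\end{prop}

\begin{proof}
For a curve $C$ in $Y_\sigma$, the function $\bfv\mapsto(K_{Y_\sigma/S}+\Delta_\bfv)\cdot C$ is affine. It is nonnegative on $\overline\sigma$ by Theorem \ref{thm:exist}. If it vanishes at the interior point $\bfb$, it therefore vanishes at $\bfc$.

For curves in the fibers of $Y_\sigma\to Z_\bfb$, this shows that $Y_\sigma\to Z_\bfc$ factors through a contraction $\psi$. It is $\Pi$-equivariant, since it commutes with the dominant rational maps from the generic fiber of $X$. For arbitrary curves, we obtain the condition on degrees.
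\end{proof}

The following result extends \cite[Theorem 1.9]{ABIP} to all pseudo-effective weights.

\begin{prop}\label{prop:below}
Let $\bfc\in\sigma$ and $\bfb\in\overline\sigma$, with $\bfc\le\bfb$. Then the morphism $\sN_\bfc\to\sN_\bfb$ given by Proposition \ref{prop:face} is an isomorphism.
\end{prop}

\begin{proof}
We have contractions $g:Y_\sigma\to Z_\bfc$ and $\psi:Z_\bfc\to Z_\bfb$. Put $M=\psi^*L_\bfb-L_\bfc$. Then
\[g^*M\sim_\Q\Delta_\bfb-\Delta_\bfc\ge0,\]
and by local stability this divisor contains no component of any fiber over $S$. Let $T$ be a point or a curve in $S$, and let $W$ be an irreducible component of $(Z_\bfc)_T$. Some component of $(Y_\sigma)_T$ maps onto $W$, and $g^*M$ is effective on that component. Hence $M|_W$ is pseudo-effective.

If $T$ is a point, it follows that $\psi^*L_\bfb|_W=(L_\bfc+M)|_W$ is big. So $\psi$ is generically finite on each component of each fiber. Its fibers are connected, so it is injective on a dense open subset of each fiber over $S$. In particular, the two families have the same relative dimension $\kappa$.

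If $T$ is a curve, we get
\[(\lambda_\bfb-\lambda_\bfc)\cdot T=\sum_W\sum_{j=0}^\kappa M\cdot(\psi^*L_\bfb)^j\cdot L_\bfc^{\kappa-j}\cdot W\ge0,\]
because $L_\bfb$ and $L_\bfc$ are nef. Now apply Proposition \ref{prop:compare}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (3) follows from Propositions \ref{prop:face} and \ref{prop:compare}. Two weights in one cell give mutually inverse morphisms. Together with Lemma \ref{lem:aux}, Theorem \ref{thm:exist} and Remark \ref{rem:canonical}, this proves (1). Part (2) is Lemma \ref{lem:big}.

For (4), divide the segment from $\bfb$ to $\bfc$ at rational points $\bfb=\bfb_0\ge\dots\ge\bfb_r=\bfc$, so that each open subsegment lies in one cell. Let $\bfv_i$ be the midpoint of the $i$-th subsegment. Propositions \ref{prop:face} and \ref{prop:below} give
\[\sN_{\bfb_{i-1}}\xleftarrow{\ \cong\ }\sN_{\bfv_i}\longrightarrow\sN_{\bfb_i},\]
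and the morphism of universal families over the left arrow is birational. Composing gives $\rho_{\bfc,\bfb}$ and its lift. By the uniqueness argument in Proposition \ref{prop:compare}, there is at most one morphism $\sN_\bfb\to\sN_\bfc$ compatible with $\Phi_\bfb$ and $\Phi_\bfc$. This gives uniqueness and compatibility with composition.
\end{proof}

\section{Exceptional loci of the wall-crossing morphisms}\label{sec:exc}

We prove Theorem \ref{thm:exc} by showing that a contracted curve would violate the positivity in the canonical bundle formula. We then deduce Theorem \ref{thm:snc}.

If $\bfb\in\sigma$ is big and $\bfc\in\overline\sigma$, pushing forward from $Y_\sigma$ gives
\begin{equation}\label{eq:crepant}
K_{Z_\bfb/S}+\bfc D\sim_\Q\psi^*L_\bfc.
\end{equation}
Thus $(Z_\bfb,\bfc D)$ is crepant to $(Y_\sigma,\Delta_\bfc)$, and is locally stable over $S$. Moreover, $(\bfb-\bfc)D$ is $\Q$-Cartier and $\psi$-ample.

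\begin{proof}[Proof of Theorem \ref{thm:exc}]
(1) Since $N_\bfb\to N_\bfc$ is a contraction, it suffices to show that it contracts no curve through $x$. Suppose that $C\to\sN_\bfb$ is such a curve, with $o\in C$ mapping to $x$. After a finite cover, $C$ lifts to $S$ and its morphism to $\sN_\bfc$ factors through $\Spec k$. Put $\cX=(Z_\bfb)_C$, $\Delta=\bfc D$ and $E=(\bfb-\bfc)D$. We have a surjection with connected fibers
\[\psi:\cX\to Z_0\times C,\]
and $K_{\cX/C}+\Delta$ is $\Q$-linearly equivalent to a pullback from $Z_0$. Since $\lambda_\bfb\cdot C>0$, the nef divisor $K_{\cX/C}+\Delta+E$ is big on some component $V$ of $\cX$. Let $R=V\cap\Nklt(\cX,\Delta)$.

We claim that $\psi(R)\ne\psi(V)$. Otherwise $\psi(R_o)=\psi(V_o)$. Choose a component of $\psi(V_o)$, a component $R'$ of $R_o$ mapping onto it, and a component $V'$ of $V_o$ containing $R'$. Then $V'$ is a component of $X_x$ and $\psi(R')=\psi(V')$. By inversion of adjunction, $R'\subset\Nklt(X_x,\bfc D)$. This contradicts the hypothesis.

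The other components of $\cX$ meet $V$ only inside $R$. As the fibers of $\psi$ are connected, their images miss $\psi(V)\setminus\psi(R)$. Hence $\psi(V)$ is an irreducible component $W\times C$ of $Z_0\times C$.

Let $(V^\nu,\Delta^\nu)$ be the normalization of $V$, with the conductor included in the boundary. Let $F$ be a connected component of a general fiber of $V^\nu\to W$. Then $F$ is normal and $q:F\to C$ is surjective. By the claim, $(F,\Delta_F)$ is klt over the generic point of $C$. Moreover $K_{F/C}+\Delta_F\sim_\Q0$, so $E_F$ is big. Write $E_F\sim_\Q\delta q^*(o)+E'$ with $\delta>0$ and $E'\ge0$.

The entries of $\bfc$ are positive, so $\Supp E_F\subset\Supp\Delta_F$. For small rational $\varepsilon>0$, the divisor $\Delta'=\Delta_F-\varepsilon E_F+\varepsilon E'$ is therefore effective and klt over the generic point of $C$, and
\[K_F+\Delta'\sim_\Q q^*(K_C-\varepsilon\delta\,o).\]
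Let $F\to C'\to C$ be the Stein factorization. By Theorem \ref{thm:cbf}, the pullback of $K_C-\varepsilon\delta\,o$ to $C'$ has degree $\deg(K_{C'}+B_{C'}+M_{C'})\ge\deg K_{C'}$. This contradicts the Hurwitz formula.

(2) The hypothesis of (1) holds for dimension reasons, so $x$ is the only point in its fiber. Since $\psi_x$ has connected fibers, it is injective on a dense open set. By (M2), $\Aut(x)$ injects into the automorphism group of its image in $\sN_\bfc$. Over a neighborhood of that image, the contraction $\rho_{\bfc,\bfb}$ is thus finite and representable, hence an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:snc}]
All weights in the relative interior of $P$ are relatively ample. Let $\sB$ be the closure of the image of $B^\circ$ in the stack of stable pairs, for one rational such weight. Choose $\bfa\in(0,1)^n$ dominating $P$. The generic fiber is klt and big for $\bfa$, so (G) holds and Theorem \ref{thm:main} applies with $\Peff=P$.

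Let $\bfb$ be an ample weight. Isomorphisms of marked varieties do not depend on the weights. So on a dense open substack of $\sB$, the morphism to $\sK_\bfb$ is fully faithful on points, and hence birational onto its image. Its Stein factorization $\sN_\bfb$ is therefore the normalized closure of that image. It receives a dominant morphism from $B^\circ$, and $\Phi_\bfb$ is birational.

An arbitrary $\bfc\in P$ lies in the closure of the cell of some $\bfb$ in the relative interior of $P$. Composition gives $B^\circ\to\sN_\bfb\to\sN_\bfc$. For $u\in B^\circ$, the morphism $\psi_u:X_u\to(\cZ_\bfc)_u$ has connected fibers and seminormal target, so it is a contraction. By \eqref{eq:crepant}, its target is $\Proj R(X_u,K_{X_u}+\bfc D_u)$. Since $(X_u,\bfc D_u)$ is klt, Theorem \ref{thm:exc}(1) shows that $N_\bfb\to N_\bfc$ is birational. Thus every $\Phi_\bfc$ is birational on coarse spaces, and so are all the morphisms $\rho$.
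\end{proof}

\section{Walls and log canonical thresholds}

We first show that the moduli stack can change only where some pair reaches its log canonical threshold. We then realize every threshold by a pencil of divisors.

\begin{prop}\label{prop:lct}
Let $\bfb$ be big with positive entries, let $\bfe\ge0$ be rational, and suppose that $\sN_{\bfb+\varepsilon\bfe}\to\sN_\bfb$ is not an isomorphism for $0<\varepsilon\ll1$. Then there is a $d$-dimensional lc pair $(T,\Gamma+\bfb D)$, with $\Gamma$ reduced and the $D_i$ effective and integral, such that $\bfe D$ is $\Q$-Cartier and contains an lc center. One can take for $T$ a component of the normalization of a fiber of $Z_{\bfb-\varepsilon\bfe}$, and for $\Gamma$ its conductor.
\end{prop}

\begin{proof}
By Theorem \ref{thm:MZ}(1), we may assume that $P$ is a segment containing $\bfb\pm\varepsilon\bfe$. Write $Z^\pm$ for the corresponding families over $S$. By \eqref{eq:crepant}, the birational morphisms $\psi^\pm:Z^\pm\to Z_\bfb$ are crepant for the weight $\bfb$. If $E^\pm$ denotes $\bfe D$ on $Z^\pm$, then $\pm E^\pm$ is $\psi^\pm$-ample.

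By Theorem \ref{thm:exc}(2), $\psi^+$ contracts a component $V$ of some fiber $Z^+_p$. Let $\Sigma$ be the sum of the coordinate hyperplanes at $p$. Blowing up the generic point of $V$ defines an lc place $v$ of $(Z^+,\bfb D+h^*\Sigma)$, and hence of $(Z^-,\bfb D+h^*\Sigma)$.

Take a common resolution $\alpha^\pm:W\to Z^\pm$ on which $v$ is a divisor, and set
\[F=(\alpha^-)^*E^--(\alpha^+)^*E^+.\]
Over $Z_\bfb$, the divisor $F$ is exceptional and $-F$ is nef. By \cite[3.39]{KM}, $F\ge0$, and any fiber of $W\to Z_\bfb$ which meets $\Supp F$ lies in it. Each fiber over $\psi^+(V)$ contains a curve not contracted by $\alpha^+$, and $F$ is negative on such a curve. So $v$ is a component of $F$, and $v(E^-)>0$.

Therefore $(Z^-,\bfb D+\delta E^-+h^*\Sigma)$ is not lc along the fiber over $p$ for any $\delta>0$. By Theorem \ref{thm:ls}, the pair $(Z^-_p,\bfb D+\delta\bfe D)$ is slc for $\delta=0$ and for no $\delta>0$. A suitable component of its normalization is the required pair.
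\end{proof}

\begin{prop}\label{prop:realize}
Every threshold $t=\lct(T,\Gamma;D)\in(0,1)$ as in Theorem \ref{thm:walls}(1) is a wall in dimension $d$.
\end{prop}

\begin{proof}
The divisor $D$ contains an lc center of $(T,\Gamma+tD)$. Cutting by general hyperplanes, which lowers the dimension to some $d'\le d$, we may assume that this center is a point $x$. Passing to index one covers near $x$, we may assume that $K_T+\Gamma$ is Cartier there and that $D=(\varphi=0)$. Let $v$ be an lc place centered at $x$. The $\mathfrak m_x$-primary ideal $\mathfrak a=(\varphi)+\mathfrak m_x^{v(\varphi)}$ contains $\varphi$ and satisfies $v(\mathfrak a)=v(\varphi)$. So its threshold is also $t$.

An affine neighborhood of $x$ is open in a projective lc pair \cite[Corollary 1.2]{HX}. Any boundary at infinity can be discarded after a small modification which makes it $\Q$-Cartier \cite[Proposition 19]{Kol18}. Thus we may assume that $(T,\Gamma)$ is projective.

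Choose an ample line bundle $H$ such that $H$ and $H\otimes\mathfrak a$ are globally generated and $K_T+\Gamma+\frac t2H$ is ample. Let $s_0$ and $s_1$ be general sections of $H\otimes\mathfrak a$ and $H$ respectively. By Bertini, $(s_0=0)$ has threshold $t$, the pair $(T,\Gamma+(s_0=0))$ is lc away from $x$, the pair $(T,\Gamma+(s_1=0))$ is lc, and $s_1(x)\ne0$. To restore the dimension, replace $T$ and $x$ by their products with a smooth canonically polarized variety of dimension $d-d'$.

Let $U$ be a small neighborhood of $0$ in the $u$-line, and let $\cD=(s_0=us_1)\subset T\times U$. We take $\sB=U$, with the family $(T\times U,\Gamma\times U+s\cD)$. Its generic fiber is stable for all $s\in[t/2,1]$. For $s=t$ it is stable over all of $U$, so Lemma \ref{lem:big} gives a morphism $U\to\sN_{(1,t)}$.

Suppose that $t$ is not a wall. By Proposition \ref{prop:below}, this morphism then lifts to $\sN_{(1,t+\varepsilon)}$. We obtain a family $\cX\to U$, stable for the weight $t+\varepsilon$, and a morphism $\psi:\cX\to T\times U$ which is crepant for the weight $t$. After shrinking $U$, it is an isomorphism over $U\setminus\{0\}$. It is not crepant for the weight $t+\varepsilon$, because $(s_0=0)$ has threshold $t$. So some component $V$ of $\cX_0$ has $m:=\ord_V\cD\ge1$.

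The fiber $\cX_0$ is reduced, so $\ord_Vu=1$. Also $V$ is an lc place for the boundary $\Gamma\times U+t\cD+(u=0)$. Hence its log discrepancy with respect to $(T\times U,\Gamma\times U)$ is
\[A=1+tm.\]
By inversion of adjunction, the boundary $\Gamma\times U+\cD+(u=0)$ is lc along the central fiber away from $x$. Since $A<1+m$, the center of $V$ lies in $x\times\{0\}$. There $K_T+\Gamma$ is Cartier, so $A$ is an integer.

Near $x\times\{0\}$, the involution $(y,u)\mapsto(y,s_0(y)/s_1(y)-u)$ exchanges $\cD$ and $(u=0)$. So the boundary $\Gamma\times U+\cD+t(u=0)$ is also lc there, which gives $A\ge m+t$. Thus $(1-t)(m-1)\le0$. We conclude that $m=1$ and $A=1+t$, which is not an integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:walls}]
Walls are rational, since the cells are. So (1) follows from Propositions \ref{prop:below}, \ref{prop:lct} and \ref{prop:realize}, together with the ACC for lc thresholds \cite[Theorem 1.1]{HMX}.

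For (2) we use \cite[Theorem 1.4]{HMX}: given $d$ and a DCC set $I\subset[0,1]$, only finitely many elements of $I$ occur as coefficients of $d$-dimensional lc pairs with coefficients in $I$ whose boundary components all contain a common lc center.

Suppose that no $\varepsilon$ works. Factor the morphisms $\rho_{\bfc,\bfb}$ as in the proof of Theorem \ref{thm:main}, and apply Proposition \ref{prop:lct}. We obtain weights $\bfb^{(j)}\to\bfw$ with $b_i^{(j)}<w_i$, and lc pairs $(T_j,\Gamma_j+\bfb^{(j)}D)$ in which a component of some $D_i$ contains an lc center. Shrink $T_j$ around the generic point of that center.

After passing to a subsequence, every coordinate of $\bfb^{(j)}$ is strictly increasing, so the coefficients of all these pairs lie in one DCC set. The chosen component has coefficient $\sum_im_ib_i^{(j)}\le1$, where the $m_i$ are nonnegative integers, not all zero. They are bounded, so we may assume that they do not depend on $j$. Then these coefficients take infinitely many values, which is a contradiction.
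\end{proof}

\section{Limits of the results and open questions}

We close with what the theorems do not cover. The first example shows that reduction morphisms should not be expected outside $\Peff$.

\begin{example}
Consider five points on $\bP^1$. For $\bfb=(1,\frac13,\frac13,\frac13,\frac13)$, Hassett's space is $\bP^2$ \cite{Has03}. The weight $\bfc=(\frac13,\dots,\frac13)\le\bfb$ is not pseudo-effective. Its natural moduli space is the symmetric GIT quotient of $(\bP^1)^5$, a del Pezzo surface of degree five. There is no birational morphism from $\bP^2$ to this surface.
\end{example}

Normality cannot be dropped from the statement on reduction morphisms, by \cite[Section 8.1]{ABIP}. For big weights, however, the morphisms from a cell to its faces exist before normalizing \cite[Theorem 1.2]{MZ}. We have not proved the analogue for non-big weights: both Proposition \ref{prop:exist} and Theorem \ref{thm:exist} use a normal base.

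\begin{question}
For non-big $\bfb$, is $\sN_\bfb$ finite over a moduli stack defined independently of the family? If so, do the wall-crossing morphisms to that stack exist before normalizing?
\end{question}

Finally, our generic fibers are normal. Canonical models of slc pairs need not exist (see \cite{MZ}), so the non-normal case calls for a different statement.

\begin{question}
What should replace $\cZ_\bfb$ on an irreducible component of $\sK_\bfa$ whose general member is not normal?
\end{question}

\end{document}
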